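\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HP}[1]{\textsc{#1-HitPack}}
\newcommand{\Det}{\textsc{$\HH$-Detection}}
\newcommand{\Del}{\textsc{$\HH$-Deletion}}
\newcommand{\eps}{\varepsilon}

\title{Hitting Meets Packing Without Erd\H{o}s--P\'osa:\\ Odd Cycles, Odd Minors, and Labelled Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \HP{$\X$}, we may delete $k$ vertices of a graph and want to leave fewer than $\ell$ disjoint objects of type $\X$. Focke et al.\ (ESA 2024) asked when algorithms for hitting and for packing can be merged into an algorithm for this problem. In particular, they asked whether it is fixed-parameter tractable (FPT) for odd cycles. We show that it is.

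This follows from a general transfer theorem. Let the objects be the subdivisions of finitely many graphs, with each subdivided edge required to have a prescribed value in a finite abelian group. Then \HP{$\X$} is FPT in $k+\ell$ if and only if \textsc{$\X$-Packing} is FPT in $\ell$. No Erd\H{o}s--P\'osa property is needed, and the packing algorithm is used as a black box. Further consequences are FPT algorithms for deleting $k$ vertices to exclude an odd minor, to destroy all subdivisions of a fixed labelled graph, or to make an instance of disjoint paths with parities infeasible. For the trivial group we obtain a short proof that hitting topological minors is FPT.

The key step is a rerouting theorem: if vertex weights are spread over a highly connected part of a graph, then every linkage can be rerouted, with the same ends and values, so that it carries an arbitrarily small fraction of the weight.
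\end{abstract}

\section{Introduction}

A type $\X$ of objects in a graph gives rise to two classical problems. In \textsc{$\X$-Hitting} we look for $k$ vertices that meet every object, and in \textsc{$\X$-Packing} we look for $\ell$ disjoint objects. Focke, Frei, Li, Marx, Schepper, Sharma, and W\k{e}grzycki~\cite{hitpack} introduced a problem that contains both.

\begin{center}\fbox{\parbox{0.82\linewidth}{
\HP{$\X$}\\[2pt]
\textbf{Input:} A graph $G$, a set $U$ of undeletable vertices, and integers $k,\ell$.\\
\textbf{Question:} Can we delete at most $k$ vertices outside $U$ so that fewer than $\ell$ vertex-disjoint objects of type $\X$ remain?}}
\end{center}

Their guiding question is whether good algorithms for the two base problems always carry over to the combination. They showed that the answer is no for classical complexity and for the dependence on treewidth. For the parameter $k+\ell$, they gave FPT algorithms when the objects are all cycles or the copies of a fixed graph. Both cases have the Erd\H{o}s--P\'osa property, so a yes-instance has a small set of vertices meeting all objects. We study what happens without this property.

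\begin{center}\fbox{\parbox{0.82\linewidth}{\centering
If we can find $\ell$ disjoint objects in FPT time, can we also decide in FPT time whether $k$ deletions destroy all such packings?}}
\end{center}

\paragraph*{Case Study: Odd Cycles.}
Hitting odd cycles is FPT~\cite{RSV}, and so is packing them~\cite{KR,KRW}. However, graphs without two disjoint odd cycles can be arbitrarily far from bipartite~\cite{Reed}. Thus yes-instances of the combined problem have neither a small hitting set nor small treewidth. Branching on the vertices of a packing does not help either, because the cycles may be long. The complexity of this case was left open in~\cite{hitpack}, where edge versions of the framework were also proposed.

\begin{theorem}\label{thm:odd}
\HP{Odd Cycle} is FPT parameterized by $k+\ell$. So is the version in which edges are deleted and the packed cycles are edge-disjoint.
\end{theorem}

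\paragraph*{The General Case: Labelled Subdivisions.}
Fix a finite abelian group $\Gamma$. A \emph{labelled graph} assigns an element of $\Gamma$ to each orientation of each edge, with opposite orientations receiving opposite elements. Its vertices may also have colors. The \emph{value} of a path is the sum of the labels along it. An \emph{ordinary graph} is a $\mathbb Z_2$-labelled graph with all labels equal to~$1$, so that values are parities of lengths.

A \emph{pattern} is a labelled graph $H$. An \emph{$H$-object} in $G$ is a subdivision of $H$ in which the path replacing an edge has the label of that edge as its value, and every colored vertex of $H$ is mapped to a vertex of the same color. For a finite set $\HH$ of patterns, an \emph{$\HH$-object} is an $H$-object for some $H\in\HH$. The problem \Det{} asks whether $G$ contains an $\HH$-object. The problem \Del{} asks, given $(G,U,k)$, whether at most $k$ vertices outside $U$ meet all $\HH$-objects. Our main result is the following.

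\begin{theorem}\label{thm:main}
Let $\mathfrak C$ be a class of finite sets of patterns. Suppose that one algorithm solves \Det{} for all $\HH\in\mathfrak C$ in time $f(\HH)\cdot n^{d}$. Then one algorithm solves \Del{} for all $\HH\in\mathfrak C$ in time $f'(\HH,k)\cdot n^{O(d)}$, for some function $f'$. The same holds if both problems are restricted to ordinary graphs.
\end{theorem}

A packing of $\ell$ objects is itself an object, for the set of all disjoint unions of $\ell$ patterns from $\HH$. Hence, if $\X$ consists of the $\HH$-objects, then \HP{$\X$} is FPT in $k+\ell$ exactly when \textsc{$\X$-Packing} is FPT in $\ell$. Known detection algorithms give the following consequences.

\begin{corollary}\label{cor:apps}
\begin{enumerate}[label=(\alph*),nosep]
\item Deleting $k$ vertices so that fewer than $\ell$ disjoint odd $H$-minors remain is FPT in $k+\ell+|V(H)|$.
\item Given $\ell$ terminal pairs with a parity for each, deleting $k$ vertices so that the pairs cannot be joined by disjoint paths of these parities is FPT in $k+\ell$.
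\item For every fixed $\Gamma$, $\HH$, and $\ell$, the problem \HP{$\HH$} is FPT in $k$.
\end{enumerate}
\end{corollary}

For example, part (c) covers the deletion of $k$ vertices to destroy all totally odd subdivisions of a fixed graph.

Without labels, deletion problems of this kind are well understood for minors~\cite{FL,AGK}. For topological minors, fixed-parameter tractability is a theorem of Fomin, Lokshtanov, Panolan, Saurabh, and Zehavi~\cite{FLPSZ}, which is the closest earlier result. It follows from Theorem~\ref{thm:main} with the trivial group and the detection algorithm of~\cite{GKMW}, although our proof gives no explicit dependence on the parameter. With labels, detection has been studied in~\cite{Huynh09,KR,KRW,LiuYoo,Huynh26}. Geelen, Gerards, and Whittle announced a well-quasi-ordering theorem for labelled minors (see~\cite{Huynh09}). It would give nonuniform algorithms for the minor-closed cases without undeletable vertices. We do not use it, and it does not apply to subdivisions.

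\paragraph*{Fault-Tolerant Irrelevant Vertices.}
Our method also shows that one vertex can be irrelevant for all possible deletions at once.

\begin{theorem}\label{thm:irr}
For every $\HH$ and $k$ there is a number $W$ with the following property. Every labelled graph $G$ of treewidth more than $W$ has a vertex $v$ such that, for every set $S$ of at most $k$ vertices, if $G-S$ contains an $\HH$-object, then so does $G-S-v$.
\end{theorem}

\paragraph*{Discussion and Open Problems.}
Our proof rests on the vital linkage theorem for labelled graphs (Theorem~\ref{thm:vital}), which we cite and do not reprove. Several questions remain.
\begin{itemize}[nosep]
\item The algorithm of Theorem~\ref{thm:main} is uniform, but we give no computable bound on $f'$. How fast can \HP{Odd Cycle} be solved?
\item Our labels change sign with the orientation, so lengths modulo $m\ge3$ are not covered. Detection is polynomial in that setting~\cite{LiuYoo}. Does the transfer theorem extend to it?
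\item Chordless cycles, also raised in~\cite{hitpack}, are not preserved by rerouting and remain open.
\end{itemize}

\section{Technical Overview}

\subparagraph*{Branching on Frequently Used Vertices.}
A solution must meet every object. So if we list many objects, then some vertex of the solution lies in at least a $1/k$ fraction of them. We construct a list in which only boundedly many vertices are this frequent, and we branch on them. No such list exists in general, as a long chain of cut vertices shows. It does exist in \emph{unbreakable} graphs, and the theorem of Lokshtanov, Ramanujan, Saurabh, and Zehavi~\cite{LRSZ} allows us to consider only these. The list is built greedily: we give weight to the overused vertices and add an object of small weight (Section~\ref{sec:alg}).

\subparagraph*{Light Objects.}
To make an object lighter, we build a grid minor that adds almost no weight to it. Each branch set in the top row of this grid contains a substantial piece of the object. We then reroute the object through the grid so that it avoids one of these branch sets (Section~\ref{sec:light}). The algorithm does not have to carry out the rerouting. It deletes each top-row branch set in turn and calls the detection algorithm.

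\subparagraph*{Avoiding the Boundary of a Grid.}
Irrelevant-vertex arguments free the \emph{interior} of a grid. The weight, however, may lie along the boundary, shielded by other paths. We first free a block in the interior and then move the shielding paths into it, one at a time. A treewidth bound limits the number of shields. To preserve values, we do this independently in many parts of the graph and keep a set of modifications whose changes sum to zero (Section~\ref{sec:avoid}).

\subparagraph*{A Single Algorithm.}
The reduction of~\cite{LRSZ} is nonuniform. Theorem~\ref{thm:irr} gives every no-instance a certificate of bounded treewidth, and this makes the algorithm uniform (Section~\ref{sec:uniform}).

\section{Notation and Known Results}

Input graphs are simple, but graphs arising in proofs may have parallel edges. A \emph{separation} is a pair $(A,B)$ of vertex sets that cover $V(G)$, with no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{$g$-grid model} is a minor model of the $g\times g$ grid. We speak of its branch sets, rows, columns, and subgrids, meaning the corresponding subgraphs of $G$.

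A \emph{linkage} of order $t$ consists of $t$ disjoint paths, each with a fixed direction. Single vertices are allowed as paths. Two linkages are \emph{equivalent} if corresponding paths have the same ends and the same values. A linkage is \emph{vital} if it contains every vertex of the graph and no other linkage is equivalent to it. \emph{Shifting} at a vertex $v$ adds a fixed group element to the labels of all edges oriented towards $v$. This preserves the value of every path that does not end in $v$.

\begin{theorem}[\cite{RS21,KRW,Huynh09}]\label{thm:vital}
For every $t$ and every finite abelian group $\Gamma$ there is a number $w$ such that every $\Gamma$-labelled graph with a vital linkage of order at most $t$ has treewidth at most $w$.
\end{theorem}

For the trivial group this is due to Robertson and Seymour~\cite{RS21}. With labels, it is the structural content of the irrelevant-vertex algorithms of Kawarabayashi, Reed, and Wollan~\cite{KRW} for $\mathbb Z_2$ and of Huynh~\cite[Section~1.5 and Chapter~10]{Huynh09} for all finite abelian groups. They show that an instance of large treewidth has a vertex whose deletion does not affect solvability, and a vital linkage admits no such vertex.

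We apply the theorem only when the edges outside the linkage form a forest. For $\Gamma=\mathbb Z_2$, we can then shift so that these edges have label $1$ and subdivide the edges of the linkage according to their labels. So the statement for ordinary graphs suffices in this case.

We also need the following unlabelled form.

\begin{theorem}[\cite{RS22,KW}]\label{thm:ult}
For every $t$ there is a number $w$ such that, if $G$ has treewidth more than $w$ and $P$ is a linkage of order at most $t$ in $G$, then some linkage with the same ends as $P$ misses a vertex of $G$.
\end{theorem}

For the definition of tangles, see~\cite{RS10}.

\begin{theorem}[Marx, Seymour, and Wollan {\cite[1.2 and 2.1]{MSW}}]\label{thm:msw}
Let $Z$ be a set of $s$ vertices of $G$.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $\mathcal T$ be a tangle whose order is large enough in terms of $s$. If no $(A,B)\in\mathcal T$ of order less than $s$ has $Z\subseteq A$, then $G$ has an $s$-grid model in which the first branch set of each row contains a vertex of $Z$.
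\item Let $K$ be an $r$-grid model with $r\ge 6s^2$. Suppose that no separation $(A,B)$ of order less than $s$ has $Z\subseteq A$ and a row of $K$ inside $B$. Then there are an $s\times s$ subgrid $K''$ of $K$ and $s$ disjoint paths from $Z$ to distinct branch sets on one side of $K''$, each meeting $K''$ only in its last vertex.
\end{enumerate}
\end{theorem}

To use monadic second-order logic (MSO), we encode a labelled graph by subdividing every edge twice and marking the two new vertices with the labels of the two orientations. For fixed $\HH$ and $k$, both \Det{} and \Del{} are then MSO-definable. Indeed, the value of a path is certified by partitioning its vertices according to the values of its prefixes.

A graph is \emph{$(q,c)$-unbreakable} if every separation $(A,B)$ of order at most $c$ has $|A\setminus B|\le q$ or $|B\setminus A|\le q$.

\begin{theorem}[\cite{LRSZ}]\label{thm:lrsz}
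For every MSO sentence $\psi$ on graphs with marked vertex sets and every $c$, there is a number $q$ such that the following holds. If $\psi$ can be decided on $(q,c)$-unbreakable inputs in time $O(n^d)$, where $d>4$, then it can be decided on all inputs in time $O(n^d)$.
\end{theorem}

\section{Rerouting Away from the Boundary of a Grid}\label{sec:avoid}

In this section we prove the following lemma.

\begin{lemma}\label{lem:avoid}
For every $t$ there is a number $g$ such that, for every $g$-grid model and every linkage of order at most $t$ in a labelled graph, some equivalent linkage avoids a branch set in the top row.
\end{lemma}

\paragraph*{Step 1: Straightening a Linkage.}
Choosing a linkage with few edges outside a fixed subgraph is a standard device~\cite{RS22,GST}. We need a version for forests.

\begin{lemma}\label{lem:forest}
Let $T_1,\dots,T_N$ be disjoint connected subgraphs, let $P$ be a linkage of order at most $t$, and let $w$ be as in Theorem~\ref{thm:vital}. Then there are a linkage $P'$ equivalent to $P$ and a graph $L\supseteq P'$ on $V(P')$ of treewidth at most $w$, such that every nonempty set $V(T_i)\cap V(P')$ is connected in $L$.
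\end{lemma}

\begin{proof}
Let $F$ be a union of spanning trees of the $T_i$. Choose $P'$ equivalent to $P$ with as few edges outside $F$ as possible. In $P'\cup F$, discard the trees that miss $P'$. While some vertex $v$ is not on $P'$, pick an edge of $F$ at $v$, shift at $v$ to give this edge label $0$, and contract it. Let $L$ be the resulting graph. The image of $F$ in $L$ is a forest, and it connects each set $V(T_i)\cap V(P')$.

Let $P''$ be a linkage of $L$ equivalent to $P'$. It lifts to an equivalent linkage of $P'\cup F$ with the same edges outside $F$. By minimality, $P''$ uses all edges of $P'$ outside $F$. Hence the symmetric difference of $E(P')$ and $E(P'')$ lies in a forest. All its degrees are even, so it is empty. Thus $P'$ is vital in $L$, and Theorem~\ref{thm:vital} applies.
\end{proof}

\paragraph*{Step 2: The Unlabelled Case.}

\begin{lemma}\label{lem:unlabelled}
For every $t$ there is a number $g_0(t)$ such that, for every $g_0(t)$-grid model and every linkage $P$ of order at most $t$, some linkage with the same ends avoids a branch set in the top row.
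\end{lemma}

\begin{proof}
We ignore the labels. Let $w$ be large enough for Theorems~\ref{thm:vital} and~\ref{thm:ult}. Set $s=w+2$ and $n_s=s$, and let $n_j=(t+j)(n_{j+1}+2)^2$ for $0\le j<s$. Set $b=n_0$ and $g_0(t)=(w+1)b$.

\begin{claim}
Given a model of a graph of treewidth more than $w$, some linkage with the same ends as $P$ avoids one of its branch sets.
\end{claim}

\begin{proof}[Proof of the claim]
Take a counterexample with the fewest vertices. By Theorem~\ref{thm:ult}, some linkage with these ends misses a vertex $v$. Then $\{v\}$ is not a branch set. If $v$ lies in a branch set, contract it into a neighbor in that set. Otherwise, delete it. The linkage and the model survive, and linkages of the new graph lift to the old one. This gives a smaller counterexample.
\end{proof}

Divide the grid into $b\times b$ blocks. The blocks are the branch sets of a $(w+1)$-grid model, so we may assume that $P$ avoids one block. If this block touches the top row, we are done. Otherwise, number its rows from the top, and let $T_i$ be the part of the model directly above its $i$th column, for $i\in[b]$. Each $T_i$ contains a top-row branch set, so it suffices to avoid some $T_i$. Suppose that no linkage with the same ends as $P$ does so.

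Apply Lemma~\ref{lem:forest} in the graph with the block removed, and call the resulting linkage $P$ again. Let $L$ be the graph given by the lemma. For $j=0,\dots,s$, we construct disjoint subpaths $D_1,\dots,D_j$ of $P$, a set $I_j\subseteq[b]$ of size $n_j$, and a linkage $P_j$ with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item $P_j$ arises from $P$ by replacing, for each $h\le j$, the subpath with interior $D_h$ by a \emph{detour} with the same ends.
\item The detours avoid $T_i$ for all $i\in I_j$. They also avoid the part of the block in rows $1,\dots,b-j$ and columns $\min I_j,\dots,\max I_j$.
\item Each $D_h$ meets each $T_i$ with $i\in I_j$.
\end{enumerate}

Start with $P_0=P$ and $I_0=[b]$, and let $j<s$. For each $i\in I_j$, walk from the block into $T_i$, and continue inside $T_i$ until the first vertex $p_i$ of $P_j$. By~(ii), $p_i$ lies in $P-\bigcup_{h\le j} D_h$, which has at most $t+j$ components. By the pigeonhole principle and the Erd\H{o}s--Szekeres theorem, there are $n_{j+1}+2$ indices whose vertices $p_i$ lie on one component in monotone order. Let $a$ and $a'$ be the smallest and the largest of these indices, and let $I_{j+1}$ consist of the others. Let $D_{j+1}$ be the interior of the subpath between $p_a$ and $p_{a'}$.

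The new detour runs from $p_a$ through $T_a$, down column $a$ of the block, along row $b-j$, up column $a'$, and through $T_{a'}$ to $p_{a'}$. By~(ii) and the choice of $p_a$ and $p_{a'}$, it is internally disjoint from $P_j$. Properties (i)--(iii) are preserved.

Finally, consider the sets $V(D_h)\cup(V(T_i)\cap V(P))$ for $h\in[s]$ and $i\in I_s$. They are connected in $L$ and pairwise intersect. Any set of fewer than $s$ vertices misses some $D_h$ and some $T_i$. So these sets form a bramble of order at least $s$, and $L$ has treewidth at least $s-1>w$~\cite{ST}. This is a contradiction.
\end{proof}

\paragraph*{Step 3: Preserving the Values.}
We now apply a zero-sum argument, in the spirit of Thomassen~\cite{Thomassen}, to independent reroutings.

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Let $w$ be as in Theorem~\ref{thm:vital}. Set $m=|\Gamma|^t$, $N=m(w+1)$, $t'=t+2N$, and $g=N\cdot g_0(t')$. Place $N$ disjoint subgrids $T_1,\dots,T_N$ of side $g_0(t')$ along the top row. Apply Lemma~\ref{lem:forest} to obtain an equivalent linkage $P$ and a graph $L$. If some $X_i=V(T_i)\cap V(P)$ is empty, we are done, so assume otherwise.

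Fix a rooted tree decomposition of $L$ with bags of size at most $w+1$. Write $V_x$ for the union of the bags in the subtree of a node $x$. We choose disjoint sets $A_1,\dots,A_m$ in $m$ rounds. Call $X_i$ \emph{available} if it misses all sets chosen so far. In round $j$, let $x_j$ be a deepest node such that $V_{x_j}$ contains an available set $X_{i_j}$. Put
\[
A_j=V_{x_j}\setminus(A_1\cup\dots\cup A_{j-1}).
\]
Every available set that meets $V_{x_j}$ also meets the bag of $x_j$. Otherwise, being connected in $L$, it would lie in $V_x$ for a child $x$ of $x_j$. So each round makes at most $w+1$ sets unavailable, and all $m$ rounds succeed.

Every edge of $P$ leaving $A_j$ has an end in one of the bags of $x_1,\dots,x_j$. Hence $P[A_j]$ is a linkage of order at most $t'$. The sets $A_j\cup V(T_{i_j})$ are pairwise disjoint, and the $j$th of them meets $P$ exactly in $A_j$. Inside this set, Lemma~\ref{lem:unlabelled} replaces $P[A_j]$ by a linkage with the same ends that avoids a top-row branch set of $T_{i_j}$.

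The $j$th replacement changes the vector of values of $P$ by some $d_j\in\Gamma^t$. The replacements can be combined freely, and their changes add up. Two of the $m+1$ prefix sums of $d_1,\dots,d_m$ coincide, so some nonempty set of replacements has total change $0$. Performing these replacements gives the required linkage.
\end{proof}

The following definition isolates the property of objects that we use.

\begin{definition}
A family $\M$ of subgraphs of $G$ is \emph{$t$-flexible} if every $M\in\M$ has a set $R$ of at most $t$ vertices with the following properties. The graph $M-R$ is a linkage of order at most $t$, and only the ends of its paths have neighbors in $R$ in the graph $M$. Moreover, replacing $M-R$ by any equivalent linkage of $G-R$ gives a member of $\M$.

An \emph{oracle} for $\M$ receives a vertex set $W$. It returns a member contained in $G[W]$, together with its set $R$, or reports that there is none.
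\end{definition}

The $\HH$-objects form a $t$-flexible family for some $t$ depending only on $\HH$: take $R$ to be the set of branch vertices.

\begin{corollary}\label{cor:avoid}
For every $t$ there is a number $g$ with the following property. If $G[W]$ contains a $g$-grid model and a member of a $t$-flexible family, then it contains a member that avoids a top-row branch set.
\end{corollary}

\begin{proof}
Among $t+1$ disjoint subgrids along the top row, one misses $R$. Apply Lemma~\ref{lem:avoid} to this subgrid in $G[W]-R$.
\end{proof}

\section{Finding Light Objects}\label{sec:light}

Let $\omega$ assign nonnegative rational weights to the vertices of $G$, with total at most~$1$. The weight of a subgraph is the weight of its vertex set. We call $\omega$ \emph{$(c,\eps)$-spread} if every separation of order less than $c$ has a side of weight at most $\eps$. In this section we prove the following theorem.

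\begin{theorem}\label{thm:light}
For every $t\ge1$ and $0<\delta<1$ there are $c$ and $\eps>0$ such that the following holds. If $\omega$ is $(c,\eps)$-spread, then every nonempty $t$-flexible family $\M$ has a member of weight at most $\delta$. For fixed $t$ and $\delta$, such a member can be found with $O(1)$ oracle calls, in polynomial time whose exponent is an absolute constant.
\end{theorem}

We first show how to distribute weight among paths that may cross it. The lemma is a simple variant of the confluent flow theorems of Chen et al.~\cite{Chen}.

\begin{lemma}\label{lem:trees}
Let $J_1,\dots,J_N$ be disjoint paths with weights in $[\mu,2\mu]$, and let $J$ be their union. Let $Q_1,\dots,Q_N$ be disjoint paths, where $Q_i$ runs from a vertex $b_i\notin V(J)$ to $J_i$. In polynomial time, we can find disjoint connected sets $T_i\subseteq V(J)\cup V(Q_i)$ with $b_i\in T_i$ such that at least $N/6$ of them have weight at least $\mu/2$.
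\end{lemma}

\begin{proof}
We maintain an initial segment $Q_i'$ of each $Q_i$ and disjoint sets $T_i$ with $V(Q_i')\subseteq T_i\subseteq V(Q_i')\cup V(J)$. Each $T_i$ is connected in the graph $Q_i'\cup J$. Each $J_j$ is either disjoint from $\bigcup_iT_i$ or contained in it, and in the latter case we call it \emph{covered}. The \emph{load} of $i$ is $\omega(T_i\cap V(J))$. Initially, $T_i=\{b_i\}$.

While some $i$ has load less than $\mu/2$ and $Q_i'\ne Q_i$, append the next vertex $v$ of $Q_i$ to $Q_i'$ and proceed as follows.
\begin{itemize}[nosep]
\item If $v\notin V(J)$ or $v\in T_i$, add $v$ to $T_i$.
\item If $v$ lies on an uncovered path $J_j$, add all of $J_j$ to $T_i$.
\item Otherwise, $v$ lies on some $J_j$ and in some $T_h$ with $h\neq i$, but not on $Q_h$. Move $v$ from $T_h$ to $T_i$, together with all vertices that $v$ separates from $Q_h'$ in $(Q_h'\cup J)[T_h]$. The moved vertices form a subpath of $J_j$.
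\end{itemize}
The invariants are preserved. The load of $i$ grows by at most $2\mu$, and no other load grows. So all loads stay below $5\mu/2$. The process ends because every step extends a segment.

Let $h$ be the number of indices with final load at least $\mu/2$. Every other index $i$ has $Q_i'=Q_i$, so $J_i$ is covered. Summing the loads gives $(N-h)\mu\le 5h\mu/2+(N-h)\mu/2$, that is, $h\ge N/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Let $g$ be as in Corollary~\ref{cor:avoid}, and set
\[
N=6g,\quad \mu=\frac{\delta}{8tN},\quad a=\lceil 8/\mu\rceil,\quad s=Na,\quad r=6s^2,\quad s_0=agr .
\]
Choose $c>\max(s_0,t)$ large enough for Theorem~\ref{thm:msw}(a) with a set of size $s_0$, and put $\eps=\delta/(8tc)$. Note that $\eps<\mu$.

Given $M\in\M$ with $\omega(M)>\delta$, we find a member of weight at most $\omega(M)-\mu/4$. At most $4/\mu$ repetitions then prove the theorem.

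\paragraph*{Step 1: Free Sets.}
Call a separation $(A,B)$ of order less than $c$ \emph{light} if $\omega(A)\le\eps$. Since $\omega(G)>\delta>3\eps$, the light separations form a tangle of order $c$. We use two further consequences of spreading. Every set of fewer than $c$ vertices has weight at most $\eps$. Moreover, every separation $(A,B)$ of order less than $c$ with $\omega(A)\le2\eps$ is light, because $\omega(B)>\eps$.

Call a set $Z$ \emph{free} if no light separation $(A,B)$ of order less than $|Z|$ has $Z\subseteq A$. The empty set is free. The next claim is the usual matroid property of tangles~\cite{RS10}.

\begin{claim}\label{clm:free}
Let $Z$ be free with $|Z|<c-1$, and let $\omega(X)>\eps$. Then we can find $z\in X\setminus Z$ such that $Z\cup\{z\}$ is free.
\end{claim}

\begin{proof}[Proof of the claim]
Consider the light separations $(A,B)$ of order at most $|Z|$ with $Z\subseteq A$. One of them is $(Z,V(G))$. If $(A,B)$ and $(A',B')$ are two of them, then $(A\cap A',B\cup B')$ has order at least $|Z|$, since $Z$ is free. By submodularity, $(A\cup A',B\cap B')$ has order at most $|Z|$, and it is light because $\omega(A\cup A')\le 2\eps$. So there is a largest such side $A$, and any $z\in X\setminus A$ works.

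It remains to test freeness. Some path of $M-R$ has weight at least $\delta/(4t)=2c\eps$, so it contains $c$ disjoint subpaths of weight more than $\eps$. For every light separation $(A,B)$, one of these subpaths misses $A\cap B$ and therefore lies in $B\setminus A$. Conversely, a separation of order less than $c$ with such a subpath inside $B$ is light. By Menger's theorem, a set $Z'$ of size less than $c$ is thus free if and only if it has $|Z'|$ disjoint paths to each of the subpaths.
\end{proof}

\paragraph*{Step 2: A Light Grid Avoided by a Member.}
Find a free set $Z_0$ of size $s_0$. By Theorem~\ref{thm:msw}(a), there is an $s_0$-grid model $K_0$ rooted at $Z_0$, with a vertex of $Z_0$ in every row. We compute one with the rooted minor algorithm of~\cite{RS13} and self-reduction. Among $a$ disjoint subgrids of side $gr$, let $K$ be the lightest. Then $\omega(K)\le\mu/8$.

The $r\times r$ blocks of $K$ form a $g$-grid model. By Corollary~\ref{cor:avoid}, at most $g$ oracle calls find a member $M'$ inside $V(M)\cup V(K)$ that avoids a block $K'$. If $\omega(M')\le\omega(M)-\mu/4$, we are done. Otherwise $\omega(M')>\delta/2$, and $M'$ contains a path of weight at least $\delta/(4t)=2N\mu$. From this path we cut disjoint subpaths $J_1,\dots,J_N$ with weights in $[\mu,2\mu]$.

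\paragraph*{Step 3: Light Paths to the Grid.}
Use Claim~\ref{clm:free} to find a free set $Z$ of size $s$ with $a$ vertices on each $J_i$. We check the hypothesis of Theorem~\ref{thm:msw}(b) for $Z$ and $K'$.

Suppose that $(A,B)$ has order less than $s$, that $Z\subseteq A$, and that a row of $K'$ lies in $B$. Since $Z$ is free, $\omega(B)\le\eps$. One of the $r$ columns of $K_0$ through this row misses $A\cap B$, so it lies in $B\setminus A$. Hence every row of $K_0$ that misses $A\cap B$ lies in $B$. So fewer than $s$ vertices of $Z_0$ are outside $B$. Then $(B\cup Z_0,A)$ is a light separation of order less than $2s\le s_0$, which contradicts the freeness of $Z_0$.

We therefore obtain an $s\times s$ subgrid $K''$ of $K'$ and $s$ disjoint paths from $Z$ to one side of $K''$, which we regard as its top row. To find them, we try all subgrids and sides and compute a maximum flow for each. For every $i$, let $Q_i$ be the lightest of the $a$ paths whose end in $Z$ lies on $J_i$, and let $b_i$ be its end in $K''$. Then $\sum_i\omega(Q_i)\le 1/a\le\mu/8$.

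\paragraph*{Step 4: Dropping a Heavy Branch Set.}
Since $M'$ avoids $K''$, no $b_i$ lies on $J_1,\dots,J_N$. Lemma~\ref{lem:trees} gives $g$ disjoint connected sets $T_i$ of weight at least $\mu/2$, each meeting $K''$ exactly in $b_i$. Add each of them to the branch set containing $b_i$. Merging columns and discarding rows of $K''$ yields a $g$-grid model in which every top-row branch set contains one of these sets.

This model and $M'$ both lie inside
\[
W=V(M)\cup V(K)\cup V(Q_1)\cup\dots\cup V(Q_N),
\]
and $\omega(W)\le\omega(M)+\mu/4$. By Corollary~\ref{cor:avoid}, one of the $g$ sets $W\setminus T_i$ contains a member, and the oracle finds it. Its weight is at most $\omega(M)+\mu/4-\mu/2$, as required.
\end{proof}

\section{\boldmath$\HH$-Deletion Parameterized by $k$}\label{sec:alg}

We now prove a nonuniform version of Theorem~\ref{thm:main}. Fix $\HH$ and $k\ge1$, and assume that \Det{} can be solved in time $O(n^d)$.

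Deleting edges and vertices for as long as an object survives leaves a single object. Its treewidth is bounded, so we can identify its branch vertices~\cite{Courcelle}. Thus we have an oracle for the $t$-flexible family of all $\HH$-objects. Let $\theta=1/(2k)$, and let $c$ and $\eps$ be given by Theorem~\ref{thm:light} for $t$ and $\delta=\theta$.

\paragraph*{Step 1: A Small Set to Branch On.}
The potential function in the next proof is the one used for regret matching~\cite{HMC}.

\begin{lemma}\label{lem:core}
Let $G$ be a $(q,c)$-unbreakable graph that contains an $\HH$-object, and let $C=(q+c)/\eps$. In time $O(n^{d+O(1)})$, we can find a set $Z$ of at most $4k^2(C+1)$ vertices that intersects every set of at most $k$ vertices meeting all $\HH$-objects.
\end{lemma}

\begin{proof}
We choose objects $M_1,\dots,M_n$ in turn, with repetitions allowed. Let $x_j(v)$ be the number of objects among the first $j$ that contain $v$. Define
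\[
y_j(v)=\max\{0,\;x_j(v)-\theta j\},\qquad Y_j=\sum_v y_j(v),\qquad \Phi_j=\sum_v y_j(v)^2 .
\]
If $Y_j\le Cj$, let $M_{j+1}$ be any object. Otherwise, the weight function $y_j/Y_j$ is $(c,\eps)$-spread. Indeed, one side of every separation of order less than $c$ has at most $q+c$ vertices, and each vertex has $y_j(v)\le j$. In this case we take $M_{j+1}$ from Theorem~\ref{thm:light}. In both cases,
\[
y_j(M_{j+1})\le\theta Y_j+Cj .
\]
Let $\chi$ be the indicator function of $V(M_{j+1})$. Since $y_{j+1}(v)\le|y_j(v)+\chi(v)-\theta|$, we get
\[
\Phi_{j+1}\le\Phi_j+2\bigl(y_j(M_{j+1})-\theta Y_j\bigr)+n\le\Phi_j+2Cj+n .
\]
Hence $\Phi_n\le(C+1)n^2$.

Let $Z=\{v: x_n(v)\ge n/k\}$. Every vertex of $Z$ contributes at least $\theta^2n^2$ to $\Phi_n$, so $|Z|\le4k^2(C+1)$. A set of at most $k$ vertices that meets $M_1,\dots,M_n$ has a vertex lying in at least $n/k$ of them, and this vertex is in $Z$.
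\end{proof}

\paragraph*{Step 2: General Graphs.}

\begin{lemma}\label{lem:nonuniform}
For all fixed $\HH$ and $k$, the problem \Del{} can be solved in time $O(n^{O(d)})$, where the constant in the exponent is absolute.
\end{lemma}

\begin{proof}
First let $G$ be $(q,c+k)$-unbreakable, for an arbitrary constant $q$. Accept if there is no object. Otherwise, reject if the budget is $0$. In the remaining case, compute $Z$ by Lemma~\ref{lem:core}, and branch on deleting a vertex of $Z\setminus U$. After at most $k$ deletions the graph is still $(q,c)$-unbreakable. So the search tree is correct and has bounded size.

Now apply Theorem~\ref{thm:lrsz}, with $c+k$ in place of $c$, to the sentence stating that the input encodes a yes-instance. If we work with ordinary graphs, the sentence also requires all labels to be $1$. A separation of a labelled graph extends to a separation of its encoding with the same order. So an unbreakable encoding represents an unbreakable graph, and the algorithm above applies to it. The encoding has $O(n^2)$ vertices, which gives the running time.
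\end{proof}

\section{Fault-Tolerant Irrelevant Vertices and a Single Algorithm}\label{sec:uniform}

Call two graphs with the same boundary \emph{interchangeable} if, whichever graph we glue to them along the boundary, either both results contain an $\HH$-object or neither does. Since \Det{} is MSO-definable, the number of equivalence classes is bounded in terms of $\HH$ and the size of the boundary (see, e.g.,~\cite{Meta}).

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Suppose that no vertex is as claimed. Then every vertex $y$ has a set $S_y$ of at most $k$ vertices such that $G-S_y$ contains an object, while $K_y=S_y\cup\{y\}$ meets all objects. By the grid theorem, $G$ has a $\Theta$-grid model, where $\Theta$ can be made arbitrarily large by the choice of $W$. Let $Y_0$ contain one vertex from each row.

For a vertex set $A$, let $\partial A$ be the set of vertices of $A$ with a neighbor outside $A$. Call $A$ \emph{$\rho$-small} if $|\partial A|\le\rho$ and $A$ meets at most $\rho$ rows. The union of a $\rho$-small set and a $\rho'$-small set is $(\rho+\rho')$-small. Every separation of order at most $\rho<\Theta$ has a $\rho$-small side: some column misses the separator, and all rows that miss the separator lie on the same side as this column.

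For $j=0,\dots,k+1$, we construct a $\rho_j$-small set $A_j$ and a set $Y_j\subseteq Y_0$ such that
\[
|K_y\cap A_j|\ge j\quad\text{for all }y\in Y_j .
\]
The numbers $\rho_j$ will not depend on $\Theta$, and $|Y_j|$ will tend to infinity with $\Theta$. For $j=k+1$ this gives $Y_j\subseteq A_j$, and hence $|Y_j|\le\rho_j$, a contradiction.

Start with $A_0=\emptyset$ and $\rho_0=0$. For the step, write $A=A_j$ and $\rho=\rho_j$. Discard the at most $\rho$ elements of $Y_j$ that lie in $A$. Among the others, take a largest set $Y'$ such that, for $y\in Y'$, the sets $K_y\cap\partial A$ are equal and the graphs $G[A]-K_y$ with boundary $\partial A\setminus K_y$ are interchangeable. This retains a fraction of the elements that depends only on $\HH$ and $\rho$. On the graph $G-A$, define
\[
\omega(v)=\frac{|\{y\in Y': v\in K_y\}|}{(k+1)|Y'|}.
\]
Let $t$ exceed $|V(H)|+|E(H)|+\rho$ for all $H\in\HH$. Take $c$ and $\eps$ from Theorem~\ref{thm:light} for this $t$ and $\delta=1/(k+2)$.

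\begin{claim}
The function $\omega$ is not $(c,\eps)$-spread in $G-A$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that it is. Pick $y_0\in Y'$ and an object $M$ in $G-S_{y_0}$. Since $y_0\notin A$, the part of $M$ inside $A$ avoids $K_{y_0}$. Removing the branch vertices from $M-A$ leaves a linkage of order at most $t$. Replacing this linkage by equivalent ones in all possible ways gives a $t$-flexible family in $G-A$. Together with the part of $M$ incident with $A$, every member forms an object.

By Theorem~\ref{thm:light}, some member has weight less than $1/(k+1)$, so it misses $K_y$ for some $y\in Y'$. Hence there is an object that avoids $K_{y_0}$ inside $A$ and avoids $K_y$ outside $A$. Interchanging $G[A]-K_{y_0}$ with $G[A]-K_y$ shows that $G-K_y$ contains an object. This contradicts the choice of $K_y$.
\end{proof}

So $G-A$ has a separation $(C,D)$ of order less than $c$ with $\omega(C),\omega(D)>\eps$. The separation $(C\cup A,\,D\cup\partial A)$ of $G$ has order less than $c+\rho$, so one of its sides is $(c+\rho)$-small. Let $A_{j+1}$ be the union of this side with $A$, and set $\rho_{j+1}=c+2\rho$. Then $\omega(A_{j+1}\setminus A)>\eps$. Therefore $K_y$ meets $A_{j+1}\setminus A$ for more than $\eps|Y'|$ elements $y\in Y'$. These elements form $Y_{j+1}$.
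\end{proof}

The passage to a single algorithm follows the self-reduction idea of Fellows and Langston~\cite{FL}, combined with Levin's universal search~\cite{Levin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=0$ is \Det{}, so let $k\ge1$. We give certificates for both answers.

A yes-instance is certified by a solution, which we check with the detection algorithm. A no-instance is certified by an induced subgraph $G'$ that is itself a no-instance. We check this with the algorithms of Bodlaender~\cite{Bodlaender} and Courcelle~\cite{Courcelle}, in time that is FPT in $\HH$, $k$, and the treewidth of $G'$. By Theorem~\ref{thm:irr}, every inclusion-minimal such $G'$ has treewidth at most $W(\HH,k)$.

For fixed $\HH$ and $k$, a certificate can be found with $O(n)$ calls to the algorithm of Lemma~\ref{lem:nonuniform}. In a no-instance, delete vertices for as long as the answer remains no. In a yes-instance, make vertices undeletable for as long as the answer remains yes; the vertices that stay deletable then form a solution.

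Now enumerate all programs. Let the $i$th process run the $i$th program on the input and check its output as a certificate. Run all processes in parallel, giving the $i$th a $2^{-i}$ share of the time, and stop when a certificate is accepted. The answer is always correct. Some process whose index depends only on $\HH$ and $k$ finishes within $f''(\HH,k)\cdot n^{O(d)}$ steps, for some function $f''$. This proves the bound on the running time.
\end{proof}

\section{Odd Cycles, Odd Minors, and Paths with Parities}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The odd cycles of an ordinary graph are the $\HH$-objects for the set $\HH$ of $\mathbb Z_2$-labelled triangles whose labels sum to $1$. Packing $\ell$ of them takes time $f(\ell)\cdot n^{O(1)}$~\cite{KR,KRW}. So Theorem~\ref{thm:main} gives the vertex version.

For the edge version, replace every vertex by $\ell$ copies, and every edge $e=uv$ by a vertex $x_e$. Join $x_e$ to each copy of $u$ by an edge, and to each copy of $v$ by a new path of length two. Only the vertices $x_e$ of deletable edges are deletable.

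A passage through $x_e$ has odd length exactly when it connects a copy of $u$ with a copy of $v$. Thus an odd cycle of the new graph projects to a closed trail of odd length, which contains an odd cycle. Vertex-disjoint cycles project to edge-disjoint trails. Conversely, $\ell$ edge-disjoint odd cycles lift to vertex-disjoint ones, with the $i$th cycle using the $i$th copies. Both statements remain true after deleting a set of edges and the corresponding vertices $x_e$. So the two instances are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
(a) An odd model of $H$ consists of disjoint properly $2$-colored trees, one for each vertex of $H$, with a monochromatic connecting edge for each edge of $H$. A minimal odd model is a subdivision of a graph of size $O(|V(H)|+|E(H)|)$. Every subdivision of that graph with the same path parities is again an odd model. So odd minors are described by a finite set of patterns. A packing of $\ell$ models is an odd model of $\ell$ disjoint copies of $H$, and detection is FPT by~\cite{KRW}.

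(b) Give every terminal its own color, and let the pattern be a colored matching labelled by the required parities. For detection, add one new terminal per color, adjacent to all vertices of that color, and apply the parity disjoint paths algorithm of~\cite{KRW}.

(c) For a fixed pattern, guess the branch vertices and their neighbors in the subdivision. What remains is a labelled disjoint paths problem with a fixed number of paths, which is solvable in polynomial time~\cite[Theorem~1.1]{Huynh26}. Apply Theorem~\ref{thm:main} to the single set consisting of all disjoint unions of $\ell$ patterns from $\HH$.
\end{proof}

\end{document}
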